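\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\def\K{\mathcal{K}}
\def\one{\mathbf{1}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\q{\mathfrak{q}}
\def\Dsg{D_{\mathrm{Sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\id}{id}

\title{Tensor structures on singularity categories}
\author{Claude}
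\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Singularity category, tensor triangulated category, complete intersection, polynomial identity, matrix factorization}

\begin{abstract}
We prove that a Gorenstein local ring whose singularity category admits a rigid tensor triangulated structure is a complete intersection. For complete Gorenstein isolated singularities over an algebraically closed field of characteristic zero we determine exactly when there is such a structure with a model: this happens only for the ordinary double points of odd dimension. For an artinian Gorenstein local ring the existence of a tensor structure with a model forces the length to be a power of the residue characteristic. None of these results assumes any compatibility between the tensor product and the ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many classifications of thick subcategories rest on a tensor product. This is so for perfect complexes, by Thomason \cite{Thomason}, and for modular representations, by Benson, Carlson, and Rickard \cite{BCR}. Balmer's theory \cite{Balmer} explains why the answers have the same shape. Stevenson's classification for singularity categories of complete intersections \cite{Stevenson} has that shape too. Its proof, however, uses the action of an auxiliary tensor category, and he remarks in his introduction that he sees no evident tensor product on the singularity categories themselves.

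This leaves open whether a less evident one exists. Sometimes it does. In characteristic $p$ the ring
\begin{displaymath}
k[x_1,\ldots,x_c]/(x_1^{p^{e_1}},\ldots,x_c^{p^{e_c}})
\end{displaymath}
is a group algebra, so its singularity category is tensor triangulated. In any characteristic Kn\"orrer periodicity identifies the singularity category of an odd dimensional ordinary double point with the category of super vector spaces. In neither case does the product come from $\otimes_R$. To rule out other examples one must therefore allow an arbitrary unit object, and a product having no relation to the ring. That is the problem we take up here.

Let $R$ be a Gorenstein ring and $S(R) = K_{\mathrm{ac}}(\Inj R)$ its stable derived category \cite{Krause}. The subcategory $S(R)^c$ of compact objects is the idempotent completion of
\begin{displaymath}
\Dsg(R) = D^b(R\text{-}\mathrm{mod})/D^{\mathrm{perf}}(R).
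\end{displaymath}
If $S(R)$ is a rigidly-compactly generated tensor triangulated category then $S(R)^c$ is rigid, so we state our results for $S(R)^c$. The first holds in every characteristic, including mixed characteristic, and needs no enhancement.

\begin{thm*}[\ref{thm_ci}]
Let $R$ be a Gorenstein ring which is either local or finitely generated over a field. If $S(R)^c$ admits a rigid tensor structure then $R$ is locally a complete intersection.
\end{thm*}

This can be viewed as a stable version of the classical fact that a finite dimensional commutative Hopf algebra is locally a complete intersection. There is no comultiplication to work with here. Instead we use the symmetry of the tensor product to produce a polynomial identity in the stable cohomology of the residue field, and play it against the growth of the homotopy Lie algebra.

For isolated singularities in characteristic zero we obtain a complete answer among tensor structures which come from a symmetric monoidal stable $\infty$-category.

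\begin{thm*}[\ref{thm_char0}]
Let $R$ be a complete Gorenstein local ring with an isolated singularity, which is not regular and whose residue field $k$ is algebraically closed of characteristic zero. Then $S(R)^c$ admits a rigid tensor structure with a model if and only if
\begin{displaymath}
R \cong k[[x_1,\ldots,x_{2r}]]/(x_1x_2 + \cdots + x_{2r-1}x_{2r})
\end{displaymath}
for some $r\geq 1$.
\end{thm*}

For the rings in this list the singularity category is semisimple. So for every other complete intersection covered by the theorem, Stevenson's classification cannot be obtained as the Balmer spectrum of a rigid tensor structure with a model. His theorem is itself an ingredient of the proof.

There is also an arithmetic obstruction, which applies in positive characteristic.

\begin{thm*}[\ref{thm_artin}]
Let $R$ be an artinian Gorenstein local ring which is not a field. If $S(R)^c$ admits a tensor structure with a model then the residue field has characteristic $p>0$ and the length of $R$ is a power of $p$.
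\end{thm*}

In particular $k[x]/(x^m)$, for $m\geq 2$, has such a structure only when it is the group algebra of a cyclic $p$-group. These results fall short of a full classification in positive characteristic: we do not know whether group algebras are the only artinian examples over an algebraically closed field. For non-isolated singularities we prove only the first theorem, and we do not treat rings which are not Gorenstein.

The closest earlier work we know is that of Hovey \cite{Hovey}, who asks which module categories admit closed symmetric monoidal structures. On categories of matrix factorizations Hirano \cite{Hirano}, following Yu, works with a pseudo tensor structure, in which no unit is required. Jiang and Stevenson \cite{JS} study when the unit of a given tensor structure is a generator. Van Rooy \cite{VanRooy} studies a notion of regularity for tensor triangulated categories, and residue objects, in the same spirit as Proposition \ref{prop_regular}. The sources of the techniques we borrow are indicated where they are used.

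Sections \ref{sec_tensor} and \ref{sec_alg} collect what we need about tensor structures and about Gorenstein rings. The first theorem is proved in Section \ref{sec_ci}. Section \ref{sec_rational} derives a regularity criterion from Mathew's work on rational ring spectra, and Section \ref{sec_char0} uses it to prove the second theorem. Artinian rings are treated in Section \ref{sec_artin}.

\section{Preliminaries on tensor structures}\label{sec_tensor}

Let $\K$ be an essentially small triangulated category.

\begin{defn}
A \emph{tensor structure} on $\K$ is a symmetric monoidal structure $(\otimes,\one)$ which is exact in each variable. As usual, the isomorphisms $X\otimes \Sigma Y\cong \Sigma(X\otimes Y)$ are required to be natural in both variables. It is \emph{rigid} if every object $X$ has a dual $X^\vee$. It \emph{has a model} if $\K$ is equivalent, as a tensor triangulated category, to the homotopy category of a small symmetric monoidal stable $\infty$-category whose product is exact in each variable.
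\end{defn}

When $\K$ is linear over a ring we do not ask that $\otimes$ respect the linear structure. Nor do we ask that a model agree with a given enhancement of $\K$.

\begin{notation}
We write $\thick(X)$ for the thick subcategory generated by $X$, and set
\begin{displaymath}
\Hom^j(X,Y) = \Hom(X,\Sigma^jY), \qquad \End^j(X) = \Hom^j(X,X).
\end{displaymath}
An object $G$ is a \emph{generator} if $\thick(G)=\K$. It is a \emph{strong generator} if there is a $d$ such that every object is a summand of an iterated extension of $d$ finite sums of shifts of $G$. If there is a strong generator then every generator is strong. The length of a module over a ring $E$ is denoted $\ell_E$.
\end{notation}

Fix a rigid tensor structure and put $E = \End(\one)$. This is a commutative ring. It acts on all morphism groups by $e\cdot f = e\otimes f$, and both composition and $\otimes$ are $E$-bilinear. On $\Hom(\one,X)$ the action is by precomposition. The duality isomorphism
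\begin{equation}\label{eq_duality}
\Hom(X,Y)\cong \Hom(\one, X^\vee\otimes Y)
\end{equation}
is $E$-linear.

The object $L = \Sigma\one$ is invertible and $\Sigma\cong (-)\otimes L$. So $\Sigma$ is $E$-linear. We may regard $b\in \End^j(X)$ as a map $X\to X\otimes L^{\otimes j}$, and the product $bb'$ in the graded endomorphism ring is then $(b\otimes \id)\circ b'$. Every automorphism of an invertible object is multiplication by a unit of $E$.

\section{Some commutative algebra}\label{sec_alg}

From now on $R$ is a commutative noetherian Gorenstein ring of finite Krull dimension and $\K = S(R)^c$. We use the same symbol for a finitely generated module and for its image in $\K$. A local ring is a complete intersection if its completion is the quotient of a regular local ring by a regular sequence.

\subsection{Stable cohomology}

By Buchweitz \cite{Buchweitz}, $\Dsg(R)$ is the stable category of maximal Cohen-Macaulay modules and its morphisms are computed by complete resolutions. In particular the morphism groups of $\K$ are finitely generated $R$-modules. For finitely generated modules $M$ and $N$ the natural map
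\begin{equation}\label{eq_comparison}
\Ext^j_R(M,N)\longrightarrow \Hom^j(M,N)
\end{equation}
respects products and is bijective for $j>\dim R$.

Call $X\in \K$ \emph{torsion} if the ring $\End(X)$ is artinian. A module-finite algebra over a commutative noetherian ring is artinian precisely when it has finite length over that ring. So $X$ is torsion if and only if $\ell_R\End(X)<\infty$.

\begin{lem}\label{lem_torsion}
An object $P$ is torsion if and only if it lies in $\thick(R/\m_1\oplus\cdots\oplus R/\m_r)$ for some maximal ideals $\m_i$. If $P$ is torsion and $X$ is any object then there is a $b\geq 1$ such that
\begin{displaymath}
\ell_R\Hom^j(X,P)\leq b^{|j|+1} \quad \text{for all } j\in \mathbb{Z}.
\end{displaymath}
\end{lem}
\begin{proof}
The objects of such a thick subcategory are clearly torsion. Conversely let $P$ be torsion and let $C$ be the Koszul complex on generators of the annihilator of $\End(P)$. Then $P$ is a summand of $C\otimes_R P$. The latter is a summand of the image of a complex with finite length homology, which proves the first assertion.

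For the estimate we may assume that $P=R/\m$ and that $X$ is a maximal Cohen-Macaulay module. The lengths in question are then the ranks of the terms in a minimal complete resolution of $X_\m$. These are bounded by Betti numbers of $X_\m$ and of its $R_\m$-dual. Betti numbers over a local ring grow at most exponentially \cite[Section 4.1]{AvramovIFR}.
\end{proof}

\subsection{The homotopy Lie algebra}

Let $(R,\m,k)$ be local. The Yoneda algebra $\Ext^*_R(k,k)$ is the enveloping algebra of a positively graded Lie algebra $\pi(R)$, and it satisfies the Poincar\'e-Birkhoff-Witt theorem. By a theorem of Gulliksen, $\pi(R)$ is finite dimensional if and only if $R$ is a complete intersection. For all of this see \cite[Sections 7.3 and 10.2]{AvramovIFR}. We also need the following result.

\begin{thm}[F\'elix, Halperin, and Thomas \cite{FHT}]\label{thm_FHT}
If $\pi(R)$ is infinite dimensional then there are homogeneous elements $z_1,\ldots,z_d\in \pi(R)$ and an integer $N$ with the following property: for every non-zero homogeneous $y\in \pi(R)$ of degree at least $N$, some bracket $[z_i,y]$ is non-zero.
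\end{thm}

\subsection{Complete intersections}\label{ssec_ci}

Let $k$ be an algebraically closed field and put $Q = k[[x_1,\ldots,x_n]]$, with maximal ideal $\n$. Let $f_1,\ldots,f_c\in \n^2$ be a regular sequence with $c\geq 1$, and suppose that $R = Q/(f_1,\ldots,f_c)$ has an isolated singularity. Then $\K=\Dsg(R) = \thick(k)$, all its morphism spaces are finite dimensional, and it has a strong generator \cite{DT}.

The ring of cohomology operators $H = k[\chi_1,\ldots,\chi_c]$, with the $\chi_i$ in degree $2$, acts centrally on $\K$. Each $H$-module $\Hom^{\geq 0}(X,Y)$ is finitely generated; see \cite{AB}. The \emph{support} $V(X)\subseteq \mathbb{P}^{c-1}_k$ is the support of $\Hom^{\geq 0}(X,k)$, and one has $V(k)=\mathbb{P}^{c-1}_k$.

Since $k$ is a generator, $\Hom^{\geq 0}(X,Y)$ is supported in $V(X)$ for every $Y$. As $H$ acts on $\Hom^{\geq 0}(X,k)$ through $\End^{\geq 0}(X)$, the support of $\End^{\geq 0}(X)$ is exactly $V(X)$. We use Stevenson's classification in the following form; for the comparison of his support with $V$ see \cite{BW}.

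\begin{thm}[Stevenson \cite{Stevenson}]\label{thm_stevenson}
For $X,Y\in \K$ one has $X\in \thick(Y)$ if and only if $V(X)\subseteq V(Y)$.
\end{thm}

Finally, set $R_i = Q/(f_1,\ldots,f_i)$ and let $M$ be an $R$-module. The standard change of rings sequence
\begin{equation}\label{eq_les}
\cdots \to \Ext^{j-2}_{R_i}(M,M)\xrightarrow{\ \pm\chi_i\ }\Ext^j_{R_i}(M,M)\to \Ext^j_{R_{i-1}}(M,M)\to \cdots
\end{equation}
is exact and linear over $k[\chi_1,\ldots,\chi_{i-1}]$. It arises from the triangle $\Sigma M\to R_i\otimes^{\mathbf{L}}_{R_{i-1}}M\to M\to \Sigma^2M$.

\section{Polynomial identities and complete intersections}\label{sec_ci}

In this section we assume that $R$ is local or that $\K$ has a generator. The second condition holds when $R$ is finitely generated over a field \cite{IT}. Fix a rigid tensor structure on $\K$ and a maximal ideal $\m$ of $R$, and put $k=R/\m$.

Both $R$ and $E=\End(\one)$ act on $\K$, and in general we have no means of comparing the two actions. They do agree on maps out of $\one$, in the sense that $R$ acts on $\Hom(\one,X)$ through the finite ring map $R\to E$. Hence $E$ is noetherian. By (\ref{eq_duality}) every $\Hom(X,Y)$ is a finitely generated $E$-module, and
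\begin{equation}\label{eq_lengths}
\ell_E\Hom(X,Y)\leq \ell_R\Hom(\one,X^\vee\otimes Y).
\end{equation}

\begin{lem}\label{lem_ideal}
There is a torsion object $P$ such that $\thick(P)$ is a tensor ideal containing $k$.
\end{lem}
\begin{proof}
The ring $\End(X)$ is a module-finite $E$-algebra. So $X$ is torsion if and only if $\id_X$ is killed by an ideal of finite colength in $E$. Such an ideal also kills $\id_{X\otimes Y}$ for every $Y$. Thus the torsion objects form a tensor ideal. If $R$ is local this ideal is $\thick(k)$ by Lemma \ref{lem_torsion}, and we take $P=k$.

Suppose instead that $G$ is a generator. Let $t_1,\ldots,t_s$ generate the annihilator of $\id_k$ in $E$ and put $C = \cone(t_1)\otimes\cdots\otimes\cone(t_s)$. Each $t_i^2$ kills $\id_C$, so $P = C\otimes G$ is torsion. The subcategory $\thick(P)$ contains $C\otimes X$ for all $X$, so it is a tensor ideal. It contains $k$ because $k$ is a summand of $C\otimes k$.
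\end{proof}

All tensor powers of $k$ below are formed using the given tensor structure.

\begin{lem}\label{lem_growth}
The sequence $\ell_E\End(k^{\otimes n})$, for $n\geq 1$, is finite and grows at most exponentially.
\end{lem}
\begin{proof}
Take $P$ as in Lemma \ref{lem_ideal} and put $Z = k^\vee\otimes k$. Say that an object has \emph{size} $(m,a)$ if it is a summand of an iterated extension of at most $m$ objects $\Sigma^jP$ with $|j|\leq a$.

Both $Z$ and $Z\otimes P$ lie in $\thick(P)$, so both have size $(a,a)$ for some $a$. The functor $Z\otimes(-)$ is exact, and an extension of summands is a summand of an extension. By induction $Z^{\otimes n}$ therefore has size $(a^n,an)$. Let $b$ be the constant of Lemma \ref{lem_torsion} for $X=\one$. Then (\ref{eq_lengths}) gives
\begin{displaymath}
\ell_E\End(k^{\otimes n})\leq \ell_R\Hom(\one,Z^{\otimes n})\leq a^nb^{an+1}. \qedhere
\end{displaymath}
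\end{proof}

The next argument combines two classical ideas. Comparing $n!$ with an exponential bound is the method of Regev \cite{Regev} for algebras and of Deligne \cite{Deligne} for tensor categories. Turning permutations into identities by taking traces goes back to Razmyslov \cite{Razmyslov} and Procesi \cite{Procesi}.

\begin{prop}\label{prop_identity}
There is an $n\geq 2$ such that all homogeneous $b_1,\ldots,b_n$ in $\End^{\geq 0}(k)$ satisfy
\begin{displaymath}
b_1b_2\cdots b_n\ \in \sum_{\sigma\in S_n\setminus\{1\}} E\cdot b_{\sigma(1)}b_{\sigma(2)}\cdots b_{\sigma(n)}.
\end{displaymath}
\end{prop}
\begin{proof}
By Lemma \ref{lem_growth} we may choose $n\geq 2$ with $\ell_E\End(k^{\otimes (n+1)})<n!$. Number the tensor factors $0,\ldots,n$. For $\sigma\in S_n$ let $\gamma_\sigma$ be the automorphism of $k^{\otimes(n+1)}$ which moves the factors along the cycle
\begin{displaymath}
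0\mapsto \sigma(n)\mapsto \sigma(n-1)\mapsto\cdots\mapsto\sigma(1)\mapsto 0.
\end{displaymath}
We claim that
\begin{equation}\label{eq_cycles}
\gamma_1\in \sum_{\sigma\neq 1}E\cdot\gamma_\sigma.
\end{equation}
The ring $E$ acts on $\End(k^{\otimes(n+1)})$ through an artinian quotient. Let $e$ be the idempotent of one of its local factors. The $n!$ elements $e\gamma_\sigma$ generate a module of length less than $n!$, so one of them is a linear combination of the others. Conjugation by permutations of the factors $1,\ldots,n$ permutes the $\gamma_\sigma$ transitively. Hence $e\gamma_1$ is a linear combination of the others. Summing over the local factors proves (\ref{eq_cycles}).

Now write $b_i\colon k\to k\otimes L_i$, where $L_i$ is a tensor power of $\Sigma\one$. Define
\begin{displaymath}
T\colon \End(k^{\otimes(n+1)})\longrightarrow \Hom(k,\,k\otimes L_1\otimes\cdots\otimes L_n)
\end{displaymath}
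as follows. Given $\varphi$, form $(\id_k\otimes b_1\otimes\cdots\otimes b_n)\circ\varphi$, move the $L_i$ to the right using the symmetry, and take the partial trace over the copies of $k$ numbered $1,\ldots,n$. The partial trace exists because $k$ has a dual. The map $T$ is $E$-linear.

In the string diagram for $T(\gamma_\sigma)$ the copies of $k$ join up into a single strand. It passes through $b_{\sigma(n)},\ldots,b_{\sigma(1)}$ in this order. By the triangle identities for the dual of $k$, the map $T(\gamma_\sigma)$ is thus the product $b_{\sigma(1)}\cdots b_{\sigma(n)}$ followed by a permutation of the $L_i$. As the $L_i$ are invertible, it equals that product times a unit of $E$. Applying $T$ to (\ref{eq_cycles}) completes the proof.
\end{proof}

\begin{cor}\label{cor_polynomial}
Let $U\subseteq \Ext^*_R(k,k)$ be a $k$-subalgebra generated by finitely many homogeneous elements of positive degree. Then $\dim_kU^j$ is bounded by a polynomial in $j$.
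\end{cor}
\begin{proof}
Order the generators, and order words of equal length lexicographically. Take $n$ as in Proposition \ref{prop_identity}. Call a word $n$-\emph{divisible} if it has a subword $w_1\cdots w_n$ such that $w_{\sigma(1)}\cdots w_{\sigma(n)}$ is strictly smaller than $w_1\cdots w_n$ for every $\sigma\neq 1$.

Shirshov's height theorem \cite{Shirshov}, in its combinatorial form, provides an $h$ such that every word which is not $n$-divisible is a product of at most $h$ powers of words of length at most $n$. Let $W_j$ be the set of words of cohomological degree $j$ which are not $n$-divisible. These have length at most $j$, so $|W_j|$ is bounded by a polynomial in $j$.

By Proposition \ref{prop_identity} the image in $\End^j(k)$ of an $n$-divisible word is an $E$-linear combination of images of smaller words with the same letters. By induction the image of every word of degree $j$ lies in
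\begin{displaymath}
\sum_{w\in W_j}E\cdot w\ \subseteq\ \sum_{w\in W_j}\End^0(k)\cdot w.
\end{displaymath}
The right hand side is a $k$-subspace of dimension at most $|W_j|\dim_k\End^0(k)$. Since (\ref{eq_comparison}) is injective for $j>\dim R$, the result follows.
\end{proof}

\begin{thm}\label{thm_ci}
Let $R$ be a Gorenstein ring of finite Krull dimension. Assume that $R$ is local, or that $S(R)^c$ has a generator, as it does when $R$ is finitely generated over a field. If $S(R)^c$ admits a rigid tensor structure then $R$ is locally a complete intersection.
\end{thm}
\begin{proof}
Localizations of complete intersections are complete intersections, so it is enough to consider a maximal ideal $\m$. We have $\Ext^*_R(k,k)=\Ext^*_{R_\m}(k,k)$. Suppose $R_\m$ is not a complete intersection, so that $\pi(R_\m)$ is infinite dimensional.

Take $z_1,\ldots,z_d$ and $N$ as in Theorem \ref{thm_FHT}, and choose a non-zero homogeneous $y_0\in \pi(R_\m)$ of degree at least $N$. That theorem lets us choose, recursively, non-zero elements $y_{s+1} = [z_{i_s},y_s]$. Their degrees are strictly increasing and grow at most linearly in $s$. All of them lie in the subalgebra $U$ generated by $y_0,z_1,\ldots,z_d$.

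By the Poincar\'e-Birkhoff-Witt theorem the $2^r$ products
\begin{displaymath}
y_{s_1}y_{s_2}\cdots y_{s_m}, \qquad 0\leq s_1<\cdots<s_m<r,
\end{displaymath}
are linearly independent. Their degrees are $O(r^2)$. For large $r$ this contradicts Corollary \ref{cor_polynomial}.
\end{proof}

\section{Strong generation over rational ring spectra}\label{sec_rational}

In this section $A$ is a rational $\mathbb{E}_\infty$-ring such that $\pi_*A$ has a unit $u$ of degree $2$, the ring $\pi_0A$ is noetherian, and $\pi_1A$ is a finitely generated $\pi_0A$-module. We rely on two results of Mathew.

\begin{thm}[{\cite[Theorems 1.2 and 1.4]{Mathew}}]\label{thm_mathew}
For each prime $\q$ of $\pi_0A$, with residue field $k(\q)$, there is an $\mathbb{E}_\infty$-$A$-algebra $\kappa(\q)$ with $\pi_*\kappa(\q) = k(\q)[u^{\pm1}]$ as a $\pi_*A$-algebra. The thick subcategory generated by a perfect $A$-module $X$ is determined by its support $\{\q \mid \kappa(\q)\otimes_AX\neq 0\}$.
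\end{thm}

The following lemma is a form of the representability argument of Bondal and Van den Bergh \cite{BVdB} and Rouquier \cite{Rouquier}. We include the short proof.

\begin{lem}\label{lem_perfect}
If $\Perf(A)$ has a strong generator then every $A$-module $M$ with $\pi_*M$ finitely generated over $\pi_*A$ is perfect.
\end{lem}
\begin{proof}
The generator $A$ is strong; let $d$ be as in the definition. Put $M_0=M$. As $\pi_*A$ is noetherian we can choose triangles $F_i\to M_i\to M_{i+1}$ in which $F_i$ is a finite sum of shifts of $A$ and $\pi_*F_i\to \pi_*M_i$ is onto. Each $M_i\to M_{i+1}$ is zero on $\pi_*$. Induction on the number of extensions shows that a composite of $d$ of these maps is killed by $\Hom(X,-)$ for every perfect $X$.

Let $g\colon P\to M$ and $g'\colon P'\to M$ be the fibres of $M\to M_d$ and $M\to M_{2d}$. Let $\iota\colon P\to P'$ be the induced map. Both $P$ and $P'$ are perfect. For perfect $X$ the map $\Hom(X,g)$ is onto. Its kernel comes from $\Hom(X,\Sigma^{-1}M_d)$, so it is killed by $\Hom(X,\iota)$. Hence $g'$ carries the image of $\Hom(X,\iota)$ bijectively onto $\Hom(X,M)$.

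Choose $s\colon P'\to P$ with $gs=g'$. Then $g(s\iota - \id_P)=0$, so $\iota s\iota=\iota$. Thus $\iota s$ is an idempotent, and $\Hom(X,\iota s)$ has the same image as $\Hom(X,\iota)$. The corresponding summand of $P'$ maps to $M$ by an isomorphism on $\pi_*$.
\end{proof}

\begin{prop}\label{prop_regular}
Suppose $\Perf(A)$ has a strong generator. Let $\q$ be a maximal ideal of $\pi_0A$ whose residue field $K$ is algebraically closed. Then $(\pi_1A)_\q=0$ and $(\pi_0A)_\q$ is regular.
\end{prop}
\begin{proof}
Put $\kappa=\kappa(\q)$. It is perfect by Lemma \ref{lem_perfect}. We identify graded $K[u^{\pm1}]$-modules with super vector spaces over $K$.

The map $\pi_*A\to\pi_*\kappa$ is onto, so the two units of the Hopf algebroid $\Gamma=\pi_*(\kappa\otimes_A\kappa)$ agree. Hence $\Gamma$ is a finite dimensional commutative Hopf superalgebra. By Kostant's theorem \cite{Kostant} its dual $\Gamma^*$ has the form $K[G]\ltimes\Lambda(W)$, with $G$ a finite group and $W$ a purely odd vector space.

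Up to passing to the opposite algebra, $\Gamma^*$ is the graded endomorphism ring of the $A$-module $\kappa$. This module is indecomposable, as $\pi_*\kappa$ is a simple graded $\pi_*A$-module. So $\Gamma^*$ has no non-trivial even idempotents, and therefore $G=1$.

Consider the multiplicative descent spectral sequence of the cosimplicial ring $\kappa^{\otimes_A(\bullet+1)}$. Its second page is
\begin{displaymath}
\Ext_{\Lambda(W)}(K,K)[u^{\pm1}] = \Sym(W^*)[u^{\pm1}],
\end{displaymath}
where $\Sym(W^*)$ denotes the ordinary polynomial ring. Its variables have filtration one and odd internal degree. The whole page is therefore in even total degree. So the spectral sequence collapses, and converges completely to the homotopy of $\widehat{A} = \Tot\kappa^{\otimes_A(\bullet+1)}$. Thus $\pi_1\widehat{A}=0$, and $\pi_0\widehat{A}$ has a complete filtration with associated graded ring $\Sym(W^*)$. It follows that $\pi_0\widehat{A}$ is a regular local ring.

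Since $\kappa$ is dualizable, $\widehat{A}$ is the Bousfield localization of $A$ at $\kappa$ by \cite[Proposition 2.21]{MNN}. Both $\kappa$ and the Koszul object on a set of generators of $\q$ have support $\{\q\}$. By Theorem \ref{thm_mathew} they generate the same thick subcategory. Hence $\widehat{A}$ is the $\q$-adic completion of $A$. As $\pi_*A$ is noetherian, $\pi_i\widehat{A}$ is the $\q$-adic completion of $\pi_iA$. The proposition follows.
\end{proof}

\section{The classification theorem in characteristic zero}\label{sec_char0}

Let $R=Q/(f_1,\ldots,f_c)$ be as in Section \ref{ssec_ci}, with $k$ of characteristic zero. In the next two results we suppose that $\K$ has a rigid tensor structure with a model. Our aim is to compute the graded endomorphism ring of the unknown unit object. This will turn out to be so small that it determines the equations of $R$.

\begin{lem}\label{lem_unit}
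One has $V(\one)=\mathbb{P}^{c-1}_k$, and $\one$ is a generator of $\K$.
\end{lem}
\begin{proof}
As an $E$-module, and so also as an $\End^0(k)$-module, $\End^j(k)$ is generated by at most $\ell_E\End^j(k)$ elements. By (\ref{eq_lengths}),
\begin{displaymath}
\dim_k\End^j(k)\leq \dim_k\End^0(k)\cdot\dim_k\Hom^j(\one,k^\vee\otimes k).
\end{displaymath}
The Krull dimension of a finitely generated graded $H$-module is determined by the growth of its Hilbert function. Since $\End^{\geq0}(k)$ has dimension $c$, so does $\Hom^{\geq 0}(\one,k^\vee\otimes k)$. This module is supported in $V(\one)$, so $V(\one)=\mathbb{P}^{c-1}_k$. Now apply Theorem \ref{thm_stevenson}.
\end{proof}

In particular every thick subcategory of $\K$ is a tensor ideal.

\begin{prop}\label{prop_end}
For every non-zero linear form $\chi\in H$ the natural map
\begin{displaymath}
H[\chi^{-1}]\longrightarrow \End^*(\one)[\chi^{-1}]
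\end{displaymath}
is an isomorphism.
\end{prop}
\begin{proof}
The model of $\K$ is idempotent complete, and it is generated by its unit by Lemma \ref{lem_unit}. So it is $\Perf(A)$ for an $\mathbb{E}_\infty$-ring $A$ with $\pi_{-j}A=\End^j(\one)$; see \cite[Section 7.1.2]{Lurie}. This ring is rational, since $\pi_0A$ is a $k$-algebra.

Put $A'=A[\chi^{-1}]$. Then $\pi_*A'=\End^{\geq0}(\one)[\chi^{-1}]$ is finite over $H[\chi^{-1}]$, so $A'$ satisfies the standing hypotheses of Section \ref{sec_rational}. Every perfect $A'$-module is a summand of the base change of a perfect $A$-module. Hence $\Perf(A')$ inherits a strong generator from $\K$.

Write $C=\pi_0A'$, and let $O$ be the degree zero part of $H[\chi^{-1}]$. This is a polynomial ring over $k$ and $C$ is a finite $O$-algebra. By Proposition \ref{prop_regular} we have $\pi_1A'=0$ and $C$ is reduced. It remains to prove that $O\to C$ is an isomorphism.

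The map $\Spec C\to \Spec O$ is surjective, because $V(\one)=\mathbb{P}^{c-1}_k$. We claim it is injective on closed points. Suppose $\q\neq\q'$ are maximal ideals lying over a closed point $y$. Choose homogeneous elements $t_1,\ldots,t_s\in\pi_*A$ of even degree which generate the ideal $\q\cdot\pi_*A'$. Include among them linear forms of $H$ cutting out $y$. Put
\begin{displaymath}
X=\cone(t_1)\otimes\cdots\otimes\cone(t_s)\in \K,
\end{displaymath}
and define $X'$ in the same way from $\q'$. Then
\begin{equation}\label{eq_detect}
\kappa(\q)\otimes_AX\neq 0, \qquad \kappa(\q')\otimes_AX'\neq 0, \qquad \kappa(\q)\otimes_AX'=0.
\end{equation}
The cone of a linear form acting on $\one$ is supported in the corresponding hyperplane. Since thick subcategories are ideals, $V(X)$ and $V(X')$ are contained in $\{y\}$. Both objects are non-zero, so both supports equal $\{y\}$. By Theorem \ref{thm_stevenson} we get $X\in\thick(X')$, contradicting (\ref{eq_detect}).

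So $\Spec C\to\Spec O$ is a finite map of reduced $k$-schemes of finite type which is bijective on closed points. It follows that $C$ is a domain. Since $k$ has characteristic zero the map is birational, and since $O$ is normal it is an isomorphism.
\end{proof}

We pass from this computation to the equations of $R$ by means of matrix factorizations \cite{Eisenbud}. We regard a matrix factorization of $f\in Q$ as a $\mathbb{Z}/2$-graded finite free $Q$-module $F$ with an odd endomorphism $\delta$ such that $\delta^2=f$. Then $\End_Q(F)$ is a $\mathbb{Z}/2$-graded complex, whose cohomology is the graded endomorphism ring of the corresponding object of $\Dsg(Q/(f))$. The Clifford action used below is standard in this subject; compare \cite{Dyckerhoff}.

\begin{lem}\label{lem_clifford}
Let $f\in\n^2$. Suppose $f$ has a matrix factorization $F$ such that the total cohomology of $\End_Q(F)$ is one dimensional. Then $n$ is even and the Hessian of $f$ at the origin is non-degenerate.
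\end{lem}
\begin{proof}
After discarding contractible summands we may assume that $\delta$ has entries in $\n$. Put $\overline{F}=F/\n F$, which is not zero. Reducing $\End_Q(F)$ modulo $x_1,\ldots,x_n$ in turn at most doubles the dimension of the cohomology at each step. The result is $\End_k(\overline{F})$ with zero differential. Hence
\begin{equation}\label{eq_upper}
\dim_k\End_k(\overline{F})\leq 2^n.
\end{equation}

Each $x_i$ kills the cohomology of $\End_Q(F)$, so there are odd maps $h_i$ with $\delta h_i+h_i\delta=x_i$. Fix a homogeneous basis of $F$. Let $d_i$ and $\eta_i$ be the reductions modulo $\n$ of the matrices $\partial\delta/\partial x_i$ and $h_i$. Differentiating the identities $\delta^2=f$ and $\delta h_i+h_i\delta=x_i$ and evaluating at the origin gives
\begin{displaymath}
d_id_j+d_jd_i=\frac{\partial^2f}{\partial x_i\partial x_j}(0), \qquad
\eta_id_j+d_j\eta_i=\begin{cases}1 & i=j,\\ 0& i\neq j.\end{cases}
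\end{displaymath}
By the first relation the $d_i$ define a map from the Clifford algebra of the Hessian to $\End_k(\overline{F})$.

This map is injective. Indeed, suppose there is a non-trivial linear relation among the ordered products $d_I=\prod_{i\in I}d_i$. Choose $I$ of largest cardinality with non-zero coefficient. Apply, for each $i\in I$, the odd derivation given by the graded commutator with $\eta_i$. By the second relation this sends $d_I$ to $\pm1$ and kills all the other terms, which is a contradiction.

The Clifford algebra has dimension $2^n$, so by (\ref{eq_upper}) it is isomorphic to the matrix algebra $\End_k(\overline{F})$. Thus $2^n$ is a square and $n$ is even. A non-zero vector in the kernel of the Hessian would generate a non-zero nilpotent two-sided ideal, so there is no such vector.
\end{proof}

\begin{thm}\label{thm_char0}
Let $R$ be a complete Gorenstein local ring with an isolated singularity, which is not regular and whose residue field $k$ is algebraically closed of characteristic zero. The following are equivalent:
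\begin{itemize}
\item[$(1)$] $S(R)^c$ admits a rigid tensor structure with a model;
\item[$(2)$] $R\cong k[[x_1,\ldots,x_{2r}]]/(x_1x_2+\cdots+x_{2r-1}x_{2r})$ for some $r\geq 1$.
\end{itemize}
\end{thm}
\begin{proof}
Assume (2). By Kn\"orrer periodicity \cite{Knorrer}, $\K$ is equivalent to the singularity category of $k[[x,y]]/(xy)$. This is semisimple, with two simple objects which have endomorphism ring $k$ and are exchanged by $\Sigma$. So $\K$ is equivalent to the homotopy category of $\Perf(k[u^{\pm1}])$, with $u$ of degree $2$, and (1) holds.

Assume (1). By Theorem \ref{thm_ci} and the Cohen structure theorem we can write $R=Q/(f_1,\ldots,f_c)$ as in Section \ref{ssec_ci}. Let $M$ be a maximal Cohen-Macaulay $R$-module representing $\one$.

Let $f$ be any non-zero $k$-linear combination of the $f_i$. After a linear change of the generators we may assume $f=f_1$. By Proposition \ref{prop_end} and (\ref{eq_comparison}),
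\begin{displaymath}
\Ext^*_R(M,M)[\chi_1^{-1}]\cong k[\chi_1^{\pm1},\chi_2,\ldots,\chi_c].
\end{displaymath}
The sequence $\chi_c,\ldots,\chi_2$ is regular on this module. Inverting $\chi_1$ in (\ref{eq_les}), for $i=c,\ldots,2$ in turn, gives
\begin{displaymath}
\Ext^*_{Q/(f)}(M,M)[\chi_1^{-1}]\cong k[\chi_1^{\pm1}].
\end{displaymath}
Over the hypersurface $Q/(f)$ the operator $\chi_1$ is bijective in high degrees. So for large $j$ the space $\Ext^j_{Q/(f)}(M,M)$ is one dimensional if $j$ is even and zero if $j$ is odd. The matrix factorization representing $M$ in $\Dsg(Q/(f))$ therefore satisfies the hypothesis of Lemma \ref{lem_clifford}.

We conclude that $n$ is even and that $\sum a_if_i$ has non-degenerate Hessian at the origin for every non-zero $a\in k^c$. The determinant of this Hessian is a form of degree $n\geq 1$ in $a$. As $k$ is algebraically closed, it has a non-trivial zero unless $c=1$. So $c=1$, and the formal Morse lemma brings $f_1$ into the form given in (2).
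\end{proof}

\section{Artinian rings}\label{sec_artin}

The argument of Section \ref{sec_rational} needs characteristic zero, and group algebras show that the classification is different in characteristic $p$. For artinian rings we can use power operations on the Grothendieck group instead.

We need the following result of Barwick, Glasman, Mathew, and Nikolaus \cite[Theorem 1.1]{BGMN}, which extends work of Dold. Let $\Phi$ be a functor between small idempotent complete stable $\infty$-categories which is $r$-excisive for some $r$. Then there is a map of sets on $K_0$ sending $[X]$ to $[\Phi X]$ for every object $X$.

\begin{thm}\label{thm_artin}
Let $R$ be an artinian Gorenstein local ring which is not a field. If $S(R)^c$ admits a tensor structure with a model, rigid or not, then the residue field of $R$ has characteristic $p>0$ and the length of $R$ is a power of $p$.
\end{thm}
\begin{proof}
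Let $m\geq 2$ be the length of $R$. The category $\K$ is the stable category of finitely generated $R$-modules, so length induces an isomorphism of groups $K_0(\K)\cong\mathbb{Z}/m$. The tensor structure makes $K_0(\K)$ a ring with identity $[\one]$. Hence $[\one]$ has additive order exactly $m$.

Let $r$ be a prime which is invertible in $R$. It suffices to show that $r$ does not divide $m$. On the model of $\K$ consider the cyclic power
\begin{displaymath}
\Phi(X)=(X^{\otimes r})_{hC_r}.
\end{displaymath}
Since $r$ acts invertibly on $\K$, these homotopy orbits are a summand of $X^{\otimes r}$. So $\Phi$ is an endofunctor of the model. It is $r$-excisive, being a summand of the diagonal of a functor which is exact in each of $r$ variables.

The $r$th tensor power of $\one^{\oplus m}$ is a sum of copies of $\one$ indexed by the $C_r$-set $\{1,\ldots,m\}^r$. Thus $\Phi(\one^{\oplus m})$ has one copy of $\one$ for each orbit, and there are $m+(m^r-m)/r$ orbits. On the other hand $[\one^{\oplus m}]=[0]$, so $[\Phi(\one^{\oplus m})]=[\Phi(0)]=0$. It follows that $m$ divides $(m^r-m)/r$. In other words $r$ divides $m^{r-1}-1$, so it does not divide $m$.
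\end{proof}

\begin{cor}
Let $k$ be a field and $m\geq 2$. The singularity category of $k[x]/(x^m)$ admits a tensor structure with a model if and only if $k$ has characteristic $p>0$ and $m$ is a power of $p$.
\end{cor}
\begin{proof}
Necessity is Theorem \ref{thm_artin}. Conversely, under this condition the ring is the group algebra of the cyclic group of order $m$, and $\otimes_k$ provides the required structure on its stable module category.
\end{proof}

\begin{cor}
Let $R\neq k$ be a standard graded artinian Gorenstein $k$-algebra. If $S(R)^c$ admits a rigid tensor structure with a model then $k$ has characteristic $p>0$, and $R$ is the quotient of a polynomial ring by a regular sequence of forms whose degrees are powers of $p$.
\end{cor}
\begin{proof}
By Theorem \ref{thm_ci} the ring $R$ is defined by a regular sequence of forms. The product of their degrees is the length of $R$, which is a power of $p$ by Theorem \ref{thm_artin}.
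\end{proof}

Every sequence of degrees allowed by the last corollary occurs, for the group algebra of a suitable abelian $p$-group.

\end{document}
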